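\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Real}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\K}{\mathbf K}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\aff}{aff}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem \ref{#1}.} \textit{#2}\medskip}
\newcommand{\gadget}[2]{\begin{tikzpicture}[scale=2]
\coordinate (b) at (0,0); \coordinate (w) at (#1,0);
\coordinate (ww) at (0,-#2); \coordinate (y) at (-#2,#1);
\coordinate (a) at (1,0); \coordinate (z) at (1,1); \coordinate (r) at (-1,1);
\coordinate (zz) at (-1,-1); \coordinate (aa) at (0,-1);
\draw (b)--(y)--(w)--(z)--(y)--(r) (y)--(zz)--(ww)--(y) (a)--(z)--(r)--(zz)--(aa);
\draw[very thick] (a)--(w)--(b)--(ww)--(aa);
\node[below right] at (b) {$b$}; \node[above] at (w) {$w$};
\node[right] at (ww) {$w'$}; \node[left] at (y) {$y$};
\node[right] at (a) {$a$}; \node[right] at (z) {$z$}; \node[left] at (r) {$r$};
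\node[left] at (zz) {$z'$}; \node[right] at (aa) {$a'$};
\end{tikzpicture}}

\begin{document}

\title[Bijective mappings with sliding boundary]{Bijective Mappings Of Meshes With Sliding Boundary:\\ An Exact Linear Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper characterizes the bijective mappings of a mesh onto a polytope, in every dimension and without assuming convexity.

Lipman proved that an orientation preserving simplicial map whose boundary simplices slide in the hyperplanes of suitably assigned facets covers the polytope and is injective in the interior. It can still fail to be injective on the boundary. We show that it is a bijection if and only if it satisfies explicit \emph{linear} inequalities at the reflex ridges of the polytope. The criterion holds for curved elements as well and, in a local form, for the Sobolev maps of Ball's global inversion theorem.

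The topological hypothesis on the assignment is replaced by a combinatorial test, which every bijection passes and which runs in linear time. We also prove that the criterion is optimal: in general no system with fewer linear inequalities characterizes the bijections, and no convex condition that guarantees bijectivity lets a boundary simplex pass from one facet to another.
\end{abstract}

\maketitle

\section{Introduction}

Parameterization, volumetric mapping and registration all call for a bijection from a mesh $\M$ onto a given domain $\Omega\subset\Real^d$. Keeping every element positively oriented does not make a map one-to-one, so something must be asked of the boundary. The classical global inversion theorems \cite{MO,Ball} ask for injective boundary values. In practice this means fixing the boundary before the map is optimized.

Lipman \cite{Lip} showed that the boundary can be left to slide when $\Omega$ is a polytope. Each boundary simplex is assigned to a facet and is required to stay in the hyperplane of that facet. His main result \cite[Theorem 2]{Lip} says that an orientation preserving simplicial map obeying these linear equations is onto $\Omega$ and injective in the interior of $\M$. The boundary, however, can fold and cut a slit into $\Omega$. To exclude this, \cite[Theorem 3]{Lip} adds orientation conditions on boundary simplices, recursively through all dimensions. For $d\ge3$ these include non-convex determinant inequalities. Both theorems assume that some homeomorphism $\partial\M\to\partial\Omega$ realizes the assignment.

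The goal of this paper is to show that, apart from the orientation of the elements, bijectivity is exactly a linear condition. We prove four results.

The first gives the linear inequalities that are necessary and sufficient for bijectivity. They involve only the simplices next to the reflex ridges of $\Omega$, and they apply to all piecewise smooth maps.

The second extends the criterion to Sobolev maps. It is a version of Ball's theorem in which sliding replaces the Dirichlet condition, and it yields injectivity up to the boundary.

The third replaces the existence of a boundary homeomorphism by a combinatorial test, and shows that every orientation preserving piecewise smooth bijection is covered.

The fourth shows that our system of inequalities cannot be shortened in general. It also shows that the limitation noted in the conclusions of \cite{Lip}, that simplices cannot move between facets, is shared by every convex condition.

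The closest work is \cite{Lip}, from which we take the sliding equations, the counting of pre-images by the degree, and a homotopy argument. Taddei \cite{Tad} proved that a $C^1$ map of a polygon with positive Jacobian and displacement tangent to the boundary is a bijection, and Iollo et al.\ \cite{ILMT} extend this analysis of $C^1$ maps to higher dimensions. Taddei suggested \cite[\S2.5]{Tad} that a similar result, possibly with further conditions, might hold for finite element maps. Theorem \ref{thm:mesh} identifies these conditions. Kr\"omer \cite{Kro} weakened Ball's boundary hypothesis to approximate injectivity on the boundary. Homeomorphism criteria for grids appear in \cite{BIK,Pro}, and for hexahedral cells with fixed boundary in \cite{ZZL}. For simplicial maps onto a convex polytope, the step from degree one to bijectivity is essentially a known characterization of triangulations \cite[Chapter 4]{DRS}. Conditions at reflex vertices appear in \cite{GGT,Kov}, for planar discrete harmonic maps with a prescribed injective boundary.

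\section{Preliminaries and Main Results}

Throughout, $d\ge2$. A \emph{mesh} $\M$ is the union of a finite simplicial complex $\K$ in $\Real^n$ in which every simplex lies in a $d$-simplex, every $(d-1)$-simplex lies in at most two, and the $d$-simplices are consistently oriented. Their sum is the chain $[\M]$. The $(d-1)$-simplices lying in only one $d$-simplex generate the boundary complex $\partial\K$, whose union is $\partial\M$ and whose set of $k$-simplices is $\partial\K_k$. We write $\alpha^\circ$ for the relative interior of a simplex and $|c|$ for the support of a chain. We do not assume that $\M$ is connected or a manifold.

A \emph{polytope} $\Omega\subset\Real^d$ is a finite union of $d$-simplices that is not pinched: every point of $\Omega$ is the center of arbitrarily small open balls meeting the interior of $\Omega$ in a connected set. This is automatic when $\partial\Omega$ is a manifold, as in \cite{Lip} (see the Appendix).

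A point of $\partial\Omega$ is \emph{flat} if $\Omega$ agrees with a half-space near it. A \emph{facet} $\tau$ is the closure of a connected component of the flat points. We fix a nonzero affine function $h_\tau$ that vanishes on $\tau$ and is positive on its inner side. Let $S(q)$ be the set of facets containing $q\in\partial\Omega$. The connected components of the level sets of $S$ are the \emph{open faces} $F^\circ$, and their closures are the \emph{faces} $F$; compare \cite{Nef}. We also count $\Omega$ as a face, with $\Omega^\circ$ its interior. Each face is given an orientation, which makes it a polyhedral chain $[F]$. The facets are oriented as parts of $\partial[\Omega]$, and the vertices positively. The following facts are proved in the Appendix.

\begin{lemma}\label{lem:faces}
There are finitely many faces, and they have these properties.
\begin{enumerate}
\item $F^\circ$ is open in the affine hull $\aff F$. If $F\ne\Omega$, then $\aff F$ is the intersection of the hyperplanes of the facets containing $F$.
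\item $F\setminus F^\circ$ is a union of open faces of smaller dimension, and $\partial[F]=\sum_G[F:G]\,[G]$ for integers $[F:G]$, where $G$ runs over the faces in $F$ of dimension $\dim F-1$.
\item The $(d-1)$-faces are the facets. A $(d-2)$-face $\kappa$, called a \emph{ridge}, lies in exactly two facets $\tau,\tau'$, whose hyperplanes differ. It is \emph{convex} or \emph{reflex}, meaning that near every point of $\kappa^\circ$
\begin{align*}
&\text{convex:} &\Omega&=\{h_\tau\ge0\text{ and }h_{\tau'}\ge0\}, &\tau&=\{h_\tau=0,\ h_{\tau'}\ge0\};\\
&\text{reflex:} &\Omega&=\{h_\tau\ge0\text{ or }h_{\tau'}\ge0\}, &\tau&=\{h_\tau=0,\ h_{\tau'}\le0\}.
\end{align*}
\end{enumerate}
\end{lemma}

An \emph{assignment} $\A$ labels each $\alpha\in\partial\K$ by a face $\A(\alpha)\ne\Omega$, so that the facets containing $\A(\alpha)$ are exactly the labels of the simplices $\sigma\in\partial\K_{d-1}$ containing $\alpha$. If these facets intersect in a single face, as is assumed in \cite{Lip}, then $\A(\alpha)$ is that face. The sliding equations for a map $\Phi:\M\to\Real^d$ are
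\begin{equation}\label{e:slide}
\Phi(\sigma)\subset\aff\A(\sigma)\qquad\text{for all }\sigma\in\partial\K_{d-1}.
\end{equation}
By Lemma \ref{lem:faces} they imply $\Phi(\alpha)\subset\aff\A(\alpha)$ for all $\alpha\in\partial\K$.

The \emph{essential} faces are $\Omega$ and, recursively, each $G$ with $[F:G]\ne0$ for an essential $F$. All facets and ridges are essential. We call $\A$ \emph{feasible} if the following two conditions hold.
\begin{itemize}
\item[(F1)] Put $c_\Omega=[\M]$. For every other essential face $F$, the simplices of dimension $\dim F$ labeled $F$ can be oriented so that their sums $c_F$ satisfy
\[
\partial c_F=\sum_G[F:G]\,c_G
\]
for all essential faces $F$ of positive dimension, and so that $c_F$ is a single vertex with coefficient $1$ when $\dim F=0$.
\item[(F2)] Any two $(d-1)$-simplices labeled by a facet $\tau$ are joined by a sequence of such simplices in which consecutive ones share a $(d-2)$-simplex labeled $\tau$.
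\end{itemize}
The orientations in (F1) are read off from $\partial[\M]$ downwards, and (F2) is a graph search. For fixed $d$, given the faces and their incidence numbers, feasibility is therefore tested in linear time.

A continuous map $\Phi:\M\to\Real^d$ is \emph{piecewise smooth} if it is $C^1$ on each closed $d$-simplex. It is \emph{orientation preserving} if moreover $J=\det D\Phi>0$ on each closed $d$-simplex. Simplicial maps are piecewise smooth. So are high-order and hexahedral finite element maps, once the reference cells are split into simplices.

A \emph{reflex pair} consists of $\rho\in\partial\K_{d-2}$, labeled by a reflex ridge, and $\sigma\in\partial\K_{d-1}$ containing $\rho$. Let $\tau=\A(\sigma)$, and let $\tau'$ be the other facet containing $\A(\rho)$. Let $w$ be the vertex of $\sigma$ opposite $\rho$, and $b$ the barycenter of $\rho$. The inequality attached to the pair is
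\begin{equation}\label{e:reflex}
\frac{d}{dt}\Big|_{t=0^+}h_{\tau'}\big(\Phi(b+t(w-b))\big)\le0 .
\end{equation}
It is linear in $\Phi$. For a simplicial map satisfying \eqref{e:slide} it reads $h_{\tau'}(\Phi(w))\le0$, so it confines one vertex to a fixed half-space. Our main result is the following.

\begin{theorem}\label{thm:mesh}
Let $\A$ be feasible, and let $\Phi$ be an orientation preserving piecewise smooth map satisfying \eqref{e:slide}. The following are equivalent.
\begin{itemize}
\item[(a)] $\Phi$ is a bijection of $\M$ onto $\Omega$.
\item[(b)] Inequality \eqref{e:reflex} holds for every reflex pair.
\item[(c)] Every $\sigma\in\partial\K_{d-1}$, oriented as part of $\partial[\M]$, is mapped into $\aff\A(\sigma)$ with positive Jacobian.
\end{itemize}
\end{theorem}

For convex $\Omega$ condition (b) is empty. Condition (c) shows that only the first level of the recursion in \cite[Theorem 3]{Lip} is needed.

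Smoothness can be weakened considerably. Call a continuous map $\Phi:\M\to\Real^d$ \emph{admissible} if, for some $p>d$, it is of class $W^{1,p}$ in each $d$-simplex and
\[
J>0\ \text{ almost everywhere},\qquad \int_\M\|(D\Phi)^{-1}\|^p\,J<\infty .
\]
These are the interior hypotheses of \cite[Theorem 2]{Ball}. They hold for orientation preserving piecewise smooth maps, and for Lipschitz maps with $J$ bounded below by a positive constant.

\begin{theorem}\label{thm:sobolev}
Let $\A$ be feasible, and let $\Phi$ be an admissible map satisfying \eqref{e:slide}. Then $\Phi(\M)=\Omega$, and each point of $\M\setminus\partial\M$ is the only pre-image of its image. Moreover, $\Phi$ is a homeomorphism if and only if, for every reflex pair,
\begin{equation}\label{e:local}
h_{\tau'}\circ\Phi\le0\quad\text{on a neighborhood of $\rho^\circ$ in $\sigma$.}
\end{equation}
\end{theorem}

Following \cite{Lip}, a labeling $\A$ of $\partial\K_{d-1}$ by facets is \emph{topologically feasible} if there is a homeomorphism $\Psi:\partial\M\to\partial\Omega$ with $\Psi_*\partial[\M]=\partial[\Omega]$ and $\Psi(\sigma)\subset\A(\sigma)$ for all $\sigma\in\partial\K_{d-1}$. The next theorem shows that our results apply to all such labelings and miss no piecewise smooth bijection.

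\begin{theorem}\label{thm:feasible}
\textup{(1)} Every topologically feasible labeling extends to a feasible assignment.

\textup{(2)} If $\Phi:\M\to\Omega$ is an orientation preserving piecewise smooth bijection, then there is a feasible assignment with $\Phi(\sigma^\circ)\subset\A(\sigma)^\circ$ for all $\sigma\in\partial\K_{d-1}$.
\end{theorem}

Thus, for any mesh and any polytope, an orientation preserving piecewise smooth map is a bijection exactly when it solves the linear system \eqref{e:slide}--\eqref{e:reflex} of some feasible assignment. This description is optimal in two senses.

\begin{theorem}\label{thm:optimal}
\textup{(1)} Let $\mathcal C$ be a convex set of piecewise smooth maps that contains an orientation preserving map, and suppose that all its orientation preserving members are bijections onto $\Omega$. Then all these members solve \eqref{e:slide}--\eqref{e:reflex} for one and the same feasible assignment.

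\textup{(2)} Suppose that $\Omega$ has a reflex ridge. Every triangulation of $\Omega$ has a subdivision $\M$ with the following property. For the assignment induced by the identity, let $N$ be the number of distinct inequalities \eqref{e:reflex} on simplicial maps. Then no system of fewer than $N$ linear inequalities singles out the bijections among the orientation preserving simplicial solutions of \eqref{e:slide}. For $d\ge3$, $N$ can be arbitrarily large.
\end{theorem}

The main tool is a local test for uniqueness of a pre-image. Call $x\in\M$ \emph{tame} if it has a neighborhood $V$ with $\Phi(V\cap\partial\M)\subset\partial\Omega$.

\begin{theorem}\label{thm:tame}
Let $\A$ be feasible, and let $\Phi$ be an admissible map satisfying \eqref{e:slide}. If $x$ is tame, then $\Phi^{-1}(\Phi(x))=\{x\}$.
\end{theorem}

\section{The Degree on Faces and Pre-image Counting}

In this section $\A$ is feasible and $\Phi$ is continuous and satisfies \eqref{e:slide}.

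Suppose that $\Phi$ maps the support of a $k$-chain $c$ into an oriented affine $k$-space $E$, with $k\ge1$. For $q\in E\setminus\Phi(|\partial c|)$, the degree $\deg(\Phi,c,q)$ is the class of $\Phi_*c$ in $H_k(E,E\setminus\{q\})\cong\mathbb Z$. It is additive in $c$, locally constant in $q$, and zero if $q\notin\Phi(|c|)$. It is invariant under homotopies that keep the image of $|\partial c|$ away from $q$. At a regular value it counts pre-images with signs.

For a face $F$, let $Z_F$ be the union of the affine hulls of the faces properly contained in $F$. We write $1_F$ for the indicator function of $F$.

\begin{lemma}\label{lem:degree}
Let $F$ be an essential face. Then $F\subset\Phi(|c_F|)$. If $\dim F\ge1$, then
\[
\deg(\Phi,c_F,q)=1_F(q)\qquad\text{for all }q\in\aff F\setminus Z_F .
\]
\end{lemma}

\begin{proof}
The case of a vertex is immediate. Let $\Phi_0$ be the simplicial map that agrees with $\Phi$ on the vertices. Every map $(1-t)\Phi+t\Phi_0$ satisfies \eqref{e:slide}, so it takes $|c_F|$ into $\aff F$ and $|\partial c_F|$ into $Z_F$. It is therefore enough to compute the degree of $\Phi_0$.

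We claim that $\Phi_{0*}c_F=[F]$ as polyhedral chains. This holds for vertices. By (F1) and induction on $k=\dim F$,
\[
\partial\big(\Phi_{0*}c_F-[F]\big)=\sum_G[F:G]\,\big(\Phi_{0*}c_G-[G]\big)=0 .
\]
A polyhedral $k$-cycle in an affine $k$-space is zero, which proves the claim and hence the degree formula. Finally, the compact set $\Phi(|c_F|)$ contains $F\setminus Z_F$, which is dense in $F$.
\end{proof}

From now on $\Phi$ is admissible. We use the following standard facts about a continuous $W^{1,p}$ map of a $d$-simplex into $\Real^d$, $p>d$ (see \cite{MM} and \cite[Chapter 5]{FG}). It takes null sets to null sets. It satisfies the area formula
\[
\int g\,|J|=\int_{\Real^d}\sum_{x\in\Phi^{-1}(q)}g(x)\,dq\qquad\text{for measurable }g\ge0.
\]
Its degree at almost every $q$ is the sum of $\operatorname{sign}J$ over $\Phi^{-1}(q)$.

Since $J>0$ almost everywhere, pre-images of null sets under $\Phi$ are null. Moreover, if $c$ is a sum of distinct positively oriented $d$-simplices of a subdivision of $\K$, then
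\begin{equation}\label{e:count}
\deg(\Phi,c,q)=\#\big(\Phi^{-1}(q)\cap|c|\big)\qquad\text{for almost every }q .
\end{equation}

\begin{lemma}\label{lem:count}
$\#\Phi^{-1}(q)=1_\Omega(q)$ for almost every $q$, and $\Phi(\M)=\Omega$.
\end{lemma}

\begin{proof}
Apply \eqref{e:count} to $c=[\M]$, and Lemma \ref{lem:degree} to $F=\Omega$. This gives the first claim and $\Omega\subset\Phi(\M)$. The open set $\Phi^{-1}(\Real^d\setminus\Omega)$ has a null image, so it is null and hence empty.
\end{proof}

\begin{lemma}\label{lem:pieces}
$\M$ is a finite union of compact sets on each of which $\Phi$ is injective.
\end{lemma}

For orientation preserving piecewise smooth maps this follows from the inverse function theorem and compactness. The general case is proved in the Appendix.

\restate{thm:tame}{If $x$ is tame, then $\Phi^{-1}(\Phi(x))=\{x\}$.}

\begin{proof}
Let $q=\Phi(x)$. By Lemma \ref{lem:pieces}, $\Phi^{-1}(q)$ is finite. Subdivide $\K$ so that $x$ is a vertex whose closed star $R$ satisfies
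\[
R\cap\Phi^{-1}(q)=\{x\},\qquad \Phi(R\cap\partial\M)\subset\partial\Omega .
\]
Let $c$ be the sum of the $d$-simplices of $R$. Then $|\partial c|$ lies in the union of $R\cap\partial\M$ and the link of $x$. Choose an open ball $B$ around $q$ that misses the image of the link and for which $U=B\cap\Omega^\circ$ is connected. Since $U$ misses $\Phi(|\partial c|)$, the function $\deg(\Phi,c,\cdot)$ has a constant value $m$ on $U$.

Call a point of $U$ typical if it has exactly $m$ pre-images in $R$ and exactly one in $\M$. By \eqref{e:count} and Lemma \ref{lem:count}, almost every point of $B\cap\Omega$ is typical. Pre-images of null sets are null and $\Phi(\M)=\Omega$. Hence every neighborhood of a point of $\Phi^{-1}(q)$ contains a point with a typical image.

Applying this to the neighborhood $R$ of $x$ gives $m\ge1$. If $q$ had a second pre-image, we could apply it to the neighborhood $\M\setminus R$ of that point. We would obtain a typical point with pre-images both inside and outside $R$, a contradiction.
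\end{proof}

\section{Necessary and Sufficient Conditions for Injectivity}

By Theorem \ref{thm:tame}, $\Phi$ is injective as soon as $\Phi(\partial\M)\subset\partial\Omega$. The next lemma shows that this can be decided at generic points of the ridges, because a piece of the boundary can leave its facet only by crossing one.

Let $\A$ be feasible and let $\Phi$ be an admissible solution of \eqref{e:slide}. Let $X$ be the union of the faces of $\Omega$ of dimension at most $d-3$ and the images of the boundary simplices of dimension at most $d-3$. For $d=2$ it is empty. Lemma \ref{lem:degree} gives the following.
\begin{itemize}
\item[$(*)$] If $\kappa$ is a ridge, every point of $\kappa^\circ\setminus X$ has a pre-image in the relative interior of a $(d-2)$-simplex labeled $\kappa$.
\end{itemize}

We use two facts about topological dimension \cite[Chapters III and IV]{HW}. A finite union of compact sets of dimension at most $k$ has dimension at most $k$. Removing a set of dimension at most $k-2$ from a connected $k$-manifold leaves a connected dense set. By the first fact and Lemma \ref{lem:pieces}, both $X$ and $X'=\Phi^{-1}(X)$ have dimension at most $d-3$.

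\begin{lemma}\label{lem:confine}
Suppose that, for every ridge $\kappa$, each point of $\kappa^\circ\setminus X$ has only one pre-image. Then $\Phi(|c_\tau|)=\tau$ for every facet $\tau$.
\end{lemma}

\begin{proof}
Let $W$ be the union of the relative interiors of the simplices of dimension $d-1$ or $d-2$ labeled $\tau$, with $X'$ removed. If two $(d-1)$-simplices $\sigma,\sigma'$ share the $(d-2)$-simplex $\rho$, then $\sigma^\circ\cup\rho^\circ\cup\sigma'^\circ$ is homeomorphic to $\Real^{d-1}$. Removing $X'$ from it, or from $\sigma^\circ$, leaves a connected dense subset. By (F2), $W$ is connected and dense in $|c_\tau|$.

A point of $\tau\setminus\tau^\circ$ lies either in $X$ or in $\kappa^\circ\setminus X$ for a ridge $\kappa$. In the second case, by $(*)$, its only pre-image is interior to a simplex labeled $\kappa$. In neither case does the point belong to $\Phi(W)$.

So the connected set $\Phi(W)\subset\aff\tau$ avoids the frontier of the relatively open set $\tau^\circ$. It meets $\tau^\circ$, because $W$ is dense in $|c_\tau|$ and $\tau\subset\Phi(|c_\tau|)$. Hence $\Phi(W)\subset\tau^\circ$, and taking closures finishes the proof.
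\end{proof}

\restate{thm:sobolev}{For feasible $\A$, an admissible solution $\Phi$ of \eqref{e:slide} maps $\M$ onto $\Omega$, and each point of $\M\setminus\partial\M$ is the only pre-image of its image. It is a homeomorphism if and only if \eqref{e:local} holds for every reflex pair.}

\begin{proof}
The first two claims follow from Lemma \ref{lem:count} and Theorem \ref{thm:tame}, since points outside $\partial\M$ are tame.

Assume \eqref{e:local}. Let $\kappa$ be a ridge with facets $\tau,\tau'$, and let $q\in\kappa^\circ\setminus X$. By $(*)$, $q=\Phi(x)$ with $x\in\rho^\circ$ and $\A(\rho)=\kappa$. We show that $x$ is tame. Near $x$, the set $\partial\M$ consists of the $(d-1)$-simplices $\sigma\supset\rho$, each labeled $\tau$ or $\tau'$. By symmetry, let $\A(\sigma)=\tau$.

If $\kappa$ is convex, we use $\Phi(\sigma)\subset\Omega\cap\aff\tau$; this set agrees with $\tau$ near $q$. If $\kappa$ is reflex, then by \eqref{e:local} a neighborhood of $x$ in $\sigma$ is mapped into $\{h_\tau=0,\ h_{\tau'}\le0\}$, which again agrees with $\tau$ near $q$. Thus $x$ is tame, and by Theorem \ref{thm:tame} it is the only pre-image of $q$.

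Lemma \ref{lem:confine} now gives $\Phi(\partial\M)\subset\partial\Omega$. Every point is therefore tame, so $\Phi$ is injective. As $\M$ is compact, $\Phi$ is a homeomorphism.

Conversely, let $\Phi$ be injective. Lemma \ref{lem:confine} gives $\Phi(|c_\tau|)=\tau$ for all facets. Take a reflex pair $(\rho,\sigma)$ and put $\kappa=\A(\rho)$. We claim that $\Phi(\rho^\circ)\subset\kappa^\circ$. For $d=2$ this follows from \eqref{e:slide}, so let $d\ge3$.

By injectivity, the facets containing a point of $\Phi(\rho^\circ)$ are exactly $\tau$ and $\tau'$. Hence the connected set $\Phi(\rho^\circ)$ lies in a single open face. By invariance of domain it is open in $\aff\kappa$, so it contains a point $q\notin Z_\kappa$. This point has one pre-image, near which $\Phi|_\rho$ is a homeomorphism onto an open set. Thus $\deg(\Phi,c_\kappa,q)=\pm1$, and Lemma \ref{lem:degree} gives $q\in\kappa^\circ$. This proves the claim.

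Finally, $\Phi(\sigma)\subset\tau$, and $h_{\tau'}\le0$ on $\tau$ near $\kappa^\circ$. Continuity gives \eqref{e:local}.
\end{proof}

For piecewise smooth maps, \eqref{e:local} can be tested at a single point.

\restate{thm:mesh}{For feasible $\A$ and an orientation preserving piecewise smooth solution $\Phi$ of \eqref{e:slide}, the following are equivalent: \textup{(a)} $\Phi$ is a bijection onto $\Omega$; \textup{(b)} all inequalities \eqref{e:reflex} hold; \textup{(c)} every boundary $(d-1)$-simplex is mapped with positive Jacobian.}

\begin{proof}
Let $\sigma\in\partial\K_{d-1}$ and $\tau=\A(\sigma)$. Since $D\Phi$ is invertible on the $d$-simplex containing $\sigma$, the map $\Phi|_\sigma:\sigma\to\aff\tau$ has an invertible differential everywhere. In particular its Jacobian has a constant sign.

For a reflex pair $(\rho,\sigma)$, put $g=h_{\tau'}\circ\Phi|_\sigma$. The function $h_{\tau'}$ is not constant on $\aff\tau$, so $dg$ vanishes nowhere. As $g=0$ on $\rho$, the derivative of $g$ in the direction $w-b$ is nonzero at every point of $\rho$, and its sign is constant on $\rho$. If the sign is negative, then \eqref{e:local} holds. If it is positive, then \eqref{e:local} fails. Hence (a) and (b) are equivalent by Theorem \ref{thm:sobolev}.

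Next, let $q\in\aff\tau$ lie outside $Z_\tau$ and outside the images of the $(d-2)$-simplices. The pre-images of such points are dense in every $\sigma$ labeled $\tau$. By Lemma \ref{lem:degree}, the signed number of pre-images of $q$ in $|c_\tau|$ is $1_\tau(q)$. If $\Phi$ is injective, no sign can be negative, so (a) implies (c). If all signs are positive, no such $q$ outside $\tau$ has a pre-image in $|c_\tau|$, and so $\Phi(|c_\tau|)\subset\tau$. Every point is then tame, and (c) implies (a).
\end{proof}

The proof shows that the left side of \eqref{e:reflex} never vanishes on an orientation preserving solution of \eqref{e:slide}. Consequently, a path of such solutions that is continuous in the piecewise $C^1$ norm consists entirely of bijections once it contains one.

It remains to show that feasibility costs nothing.

\restate{thm:feasible}{\textup{(1)} Every topologically feasible labeling extends to a feasible assignment. \textup{(2)} For every orientation preserving piecewise smooth bijection $\Phi:\M\to\Omega$ there is a feasible assignment with $\Phi(\sigma^\circ)\subset\A(\sigma)^\circ$ for all $\sigma\in\partial\K_{d-1}$.}

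\begin{proof}
(1) Let $\Psi$ realize the labeling. A point of $\tau^\circ$ lies in no other facet, so its pre-image lies in a simplex labeled $\tau$. Taking closures, $\Psi^{-1}(\tau)$ is exactly the union of the $(d-1)$-simplices labeled $\tau$. For $x\in\alpha^\circ$, the set $S(\Psi(x))$ therefore consists of the labels of the $(d-1)$-simplices containing $\alpha$. Thus $\Psi(\alpha^\circ)$ lies in a single open face, whose closure we take as $\A(\alpha)$. This defines an assignment.

For $k<d$, let $\Omega^k$ be the union of the faces of dimension at most $k$. Then $\M^k=\Psi^{-1}(\Omega^k)$ is a subcomplex of dimension at most $k$. Hence $H_k(\M^k,\M^{k-1})$ is a subgroup of the group of simplicial $k$-chains. For a $k$-face $F$, define $c_F$ in this subgroup by
\[
\Psi_*c_F=[F]\in H_k(\Omega^k,\Omega^{k-1}).
\]
Comparing local homology groups at an interior point of a $k$-simplex of $\M^k$ shows that its coefficient in $c_F$ is $\pm1$ if its label is $F$, and $0$ otherwise. In particular, for $k=0$ we have $c_F=\Psi^{-1}(F)$. The relations in (F1) follow from the naturality of the connecting homomorphism and, for $F=\Omega$, from $\Psi_*\partial[\M]=\partial[\Omega]$.

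The set $\Psi^{-1}(\tau^\circ)$ is a connected $(d-1)$-manifold, made up of the open simplices labeled $\tau$. It stays connected when those of dimension at most $d-3$ are removed. This is (F2).

(2) The map $\Phi$ is a homeomorphism. Let $x\in\sigma^\circ$ with $\sigma\in\partial\K_{d-1}$. Near $x$ the mesh is a half-space, and $\Phi$ extends to a local diffeomorphism. So the tangent cone of $\Omega$ at $\Phi(x)$ is a half-space. A polytope agrees locally with its tangent cone, and hence $\Phi(x)$ is flat. By connectedness, $\Phi(\sigma^\circ)$ lies in one open facet, whose closure we call $\A(\sigma)$. In particular $\Phi(\partial\M)\subset\partial\Omega$.

The class $\Phi_*[\M]\in H_d(\Omega,\partial\Omega)$ has local degree $1$ at generic points, so it equals $[\Omega]$. Therefore $\Phi_*\partial[\M]=\partial[\Omega]$, which forces $\Phi(\partial\M)$ to contain every flat point and so to equal $\partial\Omega$. Now apply (1) with $\Psi=\Phi|_{\partial\M}$.
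\end{proof}

In the registration setting of \cite{Tad,ILMT}, $\M$ triangulates $\Omega$ and the displacement $\Phi-\mathrm{id}$ is tangent to the facets. This is \eqref{e:slide} for the assignment induced by the identity. A finite element map of this kind with positive Jacobian is thus a bijection exactly when \eqref{e:reflex} holds. If $\Phi$ is $C^1$ on all of $\Omega$, its Jacobian along a facet has one sign, which is positive by Lemma \ref{lem:degree}. Then (c) holds automatically, and we recover the $C^1$ case.

\section{Examples and Optimality}

We begin with a two-parameter version of the slit example of \cite{Lip}. Let $P$ be the square $[-1,1]^2$ with the quadrant $\{\xi>0,\ \eta<0\}$ removed. Its corners are
\[
b=(0,0),\quad a=(1,0),\quad z=(1,1),\quad r=(-1,1),\quad z'=(-1,-1),\quad a'=(0,-1).
\]
Add three movable vertices
\[
w=(s,0),\qquad w'=(0,-s'),\qquad y=(-s',s).
\]
The table lists eight triangles and twice their signed areas.
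\[
\begin{array}{c|cccc}
\text{triangle}& bwy & waz & wzy & yzr\\
2\cdot\text{area}& s^2 & 1-s & 2s+s'-s^2 & 2(1-s)\\ \hline
\text{triangle}& byw' & w'z'a' & yz'w' & yrz'\\
2\cdot\text{area}& s'^2 & 1-s' & 2s'+s-s'^2 & 2(1-s')
\end{array}
\]
For $s=s'=0.3$ they triangulate $P$. All eight areas are positive when $0<s,s'<1$. They are also positive for $(s,s')=(-0.1,0.3)$ and $(0.3,-0.1)$, where the boundary folds at $b$; see Figure \ref{fig:slit}.

\begin{figure}[ht]
\centering
\gadget{0.3}{0.3}\qquad\gadget{-0.1}{0.3}
\caption{The parameters $(0.3,0.3)$ and $(-0.1,0.3)$. On the right no triangle is inverted, but $w$ has passed $b$ and formed a slit.}\label{fig:slit}
\end{figure}

\restate{thm:optimal}{\textup{(1)} If all orientation preserving members of a convex set $\mathcal C$ of piecewise smooth maps are bijections onto $\Omega$, and there is at least one, then they solve \eqref{e:slide}--\eqref{e:reflex} for a single feasible assignment. \textup{(2)} If $\Omega$ has a reflex ridge, every triangulation of $\Omega$ has a subdivision on which the $N$ distinct inequalities \eqref{e:reflex} for simplicial maps cannot be replaced by fewer linear inequalities. For $d\ge3$, $N$ can be arbitrarily large.}

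\begin{proof}
(1) Take an orientation preserving $\Phi_0\in\mathcal C$, and let $\A$ be its assignment from Theorem \ref{thm:feasible}. Let $\Phi_1\in\mathcal C$. For small $t>0$ the map $\Phi_t=(1-t)\Phi_0+t\Phi_1$ is orientation preserving. It is therefore a bijection, and it takes $\partial\M$ into $\partial\Omega$.

Let $\sigma\in\partial\K_{d-1}$ and $x\in\sigma^\circ$. Since $\Phi_0(x)\in\A(\sigma)^\circ$ is flat, $\Phi_t(x)\in\aff\A(\sigma)$ for small $t$. As $\Phi_t(x)$ is affine in $t$, this holds for $t=1$ as well. So every member of $\mathcal C$ satisfies \eqref{e:slide}, and by Theorem \ref{thm:mesh} the orientation preserving ones satisfy \eqref{e:reflex}.

(2) Pass to the barycentric subdivision. Now no $d$-simplex contains two $(d-2)$-simplices lying in ridges, so the stars of these simplices can be subdivided independently. We place a copy of $P$ in the star of each $(d-2)$-simplex $\rho$ that lies in a reflex ridge. Below, $*$ denotes the join.

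Let $b$ be the barycenter of $\rho$, let $\tau,\tau'$ be the facets containing $\rho$, and let $\Pi$ be the $2$-plane through $b$ orthogonal to $\rho$. The link of $\rho$ is a path $v_0,\dots,v_k$. For each $i$, make a stellar subdivision at a point $u_i\in\Pi\cap(\rho*v_i)^\circ$. The link becomes the path $u_0,\dots,u_k$ in $\Pi$. The star becomes $\partial\rho*Q$, where $Q\subset\Pi$ is the cone from $b$ over this path. (For $d=2$, $\partial\rho$ is empty.)

Give $\Pi$ the coordinates $(\xi,\eta)=(-h_{\tau'},h_\tau)/\delta$. For small $\delta>0$, the polygon $P$ lies in $Q$ and misses the path. Triangulate $P$ as above, with $s=s'=0.3$. The closure of $Q\setminus P$ is a simple polygon, which we triangulate without new vertices. This gives a triangulation $T$ of $Q$ that leaves the path undivided, and we replace the star by $\partial\rho*T$. Let $\M$ be the mesh obtained by doing so for every $\rho$.

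Varying the parameters of all copies of $P$ gives an affine family of simplicial solutions of \eqref{e:slide}. If $\beta$ is a $(d-3)$-simplex of $\partial\rho$ and $\Delta$ is a triangle of $T$, the signed volume of $\beta*\Delta$ is a fixed multiple of the signed area of $\Delta$. A map in the family is therefore orientation preserving whenever all the tabulated areas are positive.

The reflex pairs of $\M$ are $(\beta*b,\ \beta*b*w)$ and $(\beta*b,\ \beta*b*w')$. Each copy of $P$ thus contributes exactly two distinct inequalities, which on our family read $s\ge0$ and $s'\ge0$. So $N$ equals the number of parameters. For $d\ge3$ it grows without bound as the initial triangulation is refined.

Let $\Phi_i$ be the map whose $i$-th parameter is $-0.1$ and whose other parameters are $0.3$. It is orientation preserving and violates the $i$-th inequality, so it is not a bijection. For $i\ne j$, all parameters of $(\Phi_i+\Phi_j)/2$ are $0.1$ or $0.3$, so this map is an orientation preserving bijection by Theorem \ref{thm:mesh}.

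We finish with the hiding set argument of Kaibel and Weltge \cite{KW}. In a linear system that singles out the bijections, each $\Phi_i$ violates some inequality. No inequality is violated by both $\Phi_i$ and $\Phi_j$, since their midpoint would then violate it too. Hence the system has at least $N$ inequalities.
\end{proof}

\section{Conclusions}

Among orientation preserving piecewise smooth maps of a mesh, the bijections onto a polytope with a given assignment are cut out by linear constraints. These are the sliding equations and the inequalities at the reflex ridges. They can be added to any method that maintains the orientation of the elements, and they exclude no bijection with that assignment.

The criterion does not say whether an orientation preserving solution exists, and the orientation constraints themselves remain non-convex. By Theorem \ref{thm:optimal}, convexity cannot spare us the choice of an assignment, which remains a discrete problem. We have not treated curved targets or meshes without boundary.

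\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:faces}]
Fix a triangulation of $\Omega$. The relative interiors of its boundary $(d-1)$-simplices are flat and dense in $\partial\Omega$. So the facets are unions of such simplices and cover $\partial\Omega$. The open faces are then unions of open simplices, and there are finitely many.

Let $q\in\partial\Omega$ and $L=\bigcap_{\tau\in S(q)}\aff\tau$. Take an open ball $B$ around $q$ that meets only the facets in $S(q)$. In $B$, the boundary $\partial\Omega$ lies in the hyperplanes of these facets. Hence $\Omega\cap B=C\cap B$, where $C$ is a union of closed chambers of that arrangement.

Let $\Gamma$ be the connected group generated by the translations parallel to $L$ and the dilations about $q$. Call a set conical if it agrees in $B$ with a $\Gamma$-invariant set. Since $C$ is invariant, the set of flat points is conical. Closures and Boolean combinations of conical sets are conical. The components of a conical union of open simplices are conical too, because each component of the corresponding invariant set is invariant and meets $B$ in a connected set. It follows that all facets, open faces and faces are conical.

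The open face containing $q$ thus lies in $L$ and contains $L\cap B$. This proves (1).

If an open face $G^\circ$ meets a face $F$, the same observation shows that $G^\circ\cap F$ is open and closed in $G^\circ$. So $G\subset F$. If $G\ne F$, then $\dim G<\dim F$, since otherwise $G^\circ$ would be open in $\aff F$ and would meet $F^\circ$. When $\dim G=\dim F-1$, translation invariance also shows that the multiplicity of $\partial[F]$ is constant along $G^\circ$. This proves (2).

If $\dim L=d-1$, then $C$ is a half-space and $q$ is flat. If $\dim L=d-2$, then $C$ is the product of $L$ and a planar cone. This cone has connected interior because $\Omega$ is not pinched, and it is neither a half-plane nor the plane. It is therefore a sector whose angle lies in $(0,\pi)$ or in $(\pi,2\pi)$. The angle is locally constant along the open ridge, and (3) follows.
\end{proof}

We also claimed that $\Omega$ is not pinched when $\partial\Omega$ is a $(d-1)$-manifold. In that case $\partial\Omega$ meets a small sphere around any of its points in a polyhedron with the homology of $S^{d-2}$. By Alexander duality the complement in the sphere has two components. One lies inside $\Omega$ and the other outside, which gives the claim.

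\begin{proof}[Proof of Lemma \ref{lem:pieces}]
We apply Ball's argument for the regularity of the inverse \cite{Ball} in each chamber of the arrangement of facet hyperplanes. Let $E$ be a component of $\Omega^\circ\setminus Z_\Omega$. It is bounded, open and convex, and it misses $\Phi(\partial\M)$ by \eqref{e:slide}. By Lemma \ref{lem:count}, almost every $q\in E$ has a unique pre-image $u(q)\in\M\subset\Real^n$. The map $u$ is continuous on the set of such points, and hence measurable.

Let $f$ be a coordinate function of $\Real^n$ restricted to $\M$, and put $g=Df\,(D\Phi)^{-1}$. For $\varphi\in C_c^\infty(E)$, let $\omega$ be the contraction of $\varphi\,dq_1\wedge\dots\wedge dq_d$ with the $i$-th coordinate vector. Then
\[
\int_\M\big(f\cdot\partial_i\varphi\circ\Phi+g_i\cdot\varphi\circ\Phi\big)J
=\int_\M\big(f\,\Phi^*d\omega+df\wedge\Phi^*\omega\big)=0 .
\]
To justify the last equality, first replace $\Phi$ by a piecewise affine map that keeps $\partial\M$ away from the support of $\varphi$. For such a map it is Stokes' theorem, the interior faces canceling. The nodal interpolants of $\Phi$ on uniform refinements of $\K$ are maps of this kind. Since $p>d$, they converge to $\Phi$ uniformly and in $W^{1,p}$ on each $d$-simplex, so the equality passes to the limit.

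By the area formula, the identity says that $g\circ u$ is the weak gradient of $f\circ u$ on $E$. Also
\[
\int_E|g\circ u|^p\le\int_\M\|(D\Phi)^{-1}\|^p\,J<\infty .
\]
Thus $u\in W^{1,p}(E;\Real^n)$. By Morrey's embedding it has a representative $u_E$ that is continuous on $\overline E$. By continuity, $u_E$ takes values in $\M$ and $\Phi\circ u_E$ is the identity. Hence $\Phi$ is injective on the compact set $u_E(\overline E)$.

There are finitely many chambers $E$. Pre-images of null sets are null, so the sets $u_E(\overline E)$ cover almost all of $\M$. Their union is closed, and it is therefore all of $\M$.
\end{proof}

\end{document}
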